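\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\N{\mathcal N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Sp{\mathbb S}
\def\cR{\mathcal R}
\def\cQ{\mathcal Q}
\def\cA{\mathcal A}
\def\Csp{C^*_{\mathrm{sp}}}
\def\id{\mathrm{id}}

\begin{document}

\title{Quasi-Locality, Spinors and $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-local operators, Roe algebras, coarse embeddings, Property A, Property (H)}

\begin{abstract}
Let $X$ be a metric space with bounded geometry. We call an operator on $X$ spinor quasi-local if it almost commutes with Clifford multiplication by slowly varying vector-valued functions, uniformly in the dimension. Our main result is that if $X$ coarsely embeds into Hilbert space, or into any Banach space with Property (H), then the Roe algebra of $X$ and the algebra of locally compact spinor quasi-local operators have the same $K$-theory, although the two algebras are equal only when $X$ has Property A. If $X$ coarsely embeds into a finite-dimensional Hadamard manifold, the $K$-theory isomorphism holds for the whole quasi-local algebra. As consequences, we obtain coarse Baum--Connes and Novikov theorems for these algebras, and a test for a quasi-local class to come from the Roe algebra.
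\end{abstract}

\maketitle
\parskip 4pt

\noindent\textit{Mathematics Subject Classification} (2020): 46L80, 19K56, 51F30, 46L54.

\section{Introduction}

The Roe algebra $C^*(X)$ of a metric space $X$ is the closure of the locally compact operators of finite propagation. Its $K$-theory receives the indices of elliptic differential operators on open manifolds \cite{Roe88,Roe96}. Some operators met in index theory, notably the pseudo-differential operators of Engel \cite{Engel}, come without approximants of finite propagation. They are only known to be \emph{quasi-local}, which means that their corners between distant sets have small norm. The locally compact quasi-local operators form a second algebra $C^*_q(X)\supseteq C^*(X)$. One would like to know whether the two algebras agree and, when they do not, whether index theory can tell them apart.

For spaces with bounded geometry the first question has been answered. Following \v{S}pakula and Tikuisis \cite{ST}, \v{S}pakula and Zhang \cite{SZ} proved equality under Yu's Property A. Ozawa \cite{Ozawa} showed that it fails for expanders, and Fu, Li and Zhang \cite{FLZ} showed that it fails for every space without Property A.

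This paper is about the second question. The natural hypothesis is coarse embeddability into Hilbert space, under which Yu \cite{Yu} computed $K_*(C^*(X))$. Recall that an operator is quasi-local exactly when it almost commutes with all slowly varying \emph{scalar} functions. Bao, Chen and Zhang \cite{BCZ} tested instead against all slowly varying functions with values in the compact operators. They proved that for embeddable $X$ the resulting \emph{strongly quasi-local algebra} has the $K$-theory of $C^*(X)$. However, it is shown in \cite{FLZ} that this algebra is always equal to $C^*(X)$, so their theorem does not reach any operator outside the Roe algebra. For related work on $K$-theory and ghost projections in $C^*_q(X)$, see \cite{LZZ1,LZZ2}.

We work with a much smaller family of tests. Let $\xi$ be a slowly varying map from $X$ to the unit ball of $\R^d$, and let $c_\xi$ be pointwise Clifford multiplication by $\xi$. When $\xi$ takes values in an even-dimensional unit sphere, $\frac12(1+c_\xi)$ describes the pull-back of a spinor bundle, as in the work of Gromov and Lawson \cite{GL}. For each fixed $d$, a quasi-local operator almost commutes with these $c_\xi$. We call it \emph{spinor quasi-local} if it does so uniformly in $d$. This gives a C*-algebra
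$$C^*(X)\subseteq \Csp(X)\subseteq C^*_q(X).$$

The main result has three parts. The first inclusion is an isomorphism on $K$-theory whenever $X$ coarsely embeds into a Banach space with Property (H) of Kasparov and Yu \cite{KY}; this covers Hilbert space and all $\ell^p$ with $1\le p<\infty$. If $X$ coarsely embeds into a finite-dimensional Hadamard manifold, with no lower curvature bound, then the inclusion into the whole of $C^*_q(X)$ is an isomorphism on $K$-theory. Finally, $\Csp(X)$ is strictly larger than $C^*(X)$ for \emph{every} $X$ without Property A. So the first part contains the theorem of \cite{BCZ}, and it applies to operators outside the Roe algebra on every embeddable space which has any quasi-local such operators.

We should say plainly what we do not prove. We do not settle the comparison between $K_*(C^*(X))$ and $K_*(C^*_q(X))$ for all spaces that embed into Hilbert space. Our argument does show that uniformity in $d$ is the only possible obstacle (see also Proposition \ref{prop:test}).

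The scheme of the $K$-theoretic proof comes from \cite{Yu}, in the form given by Willett and Yu \cite[Chapter 12]{WY} and used in \cite{BCZ}. One multiplies by a Bott element centred at the image of each point, applies a Dirac class, and slides the centres together. The decomposition into annuli and the stacking trick of Lemma \ref{lem:stack} are taken from there. Families of Lipschitz maps appear in \cite{CGM}, Bott elements for Property (H) in \cite{KY,CWY}, and a Bott--Dirac operator for $\ell^p$ targets in \cite{WXYZ}. Our change is to replace the Bott--Dirac operator by a completely positive quantisation of the Bott projection. Then only the commutators with the $c_\xi$ matter, and neither twisted Roe algebras nor the coarse Baum--Connes conjecture are needed. The third part strengthens the converse theorem of \cite{FLZ}. We prove it by adding up many freely rotated copies of a ghost; the use of random matrices in this problem goes back to \cite{Ozawa}.

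Section \ref{sec:prelim} collects definitions. In Section \ref{sec:main} we state the main theorem and extract the geometric property behind its first two parts. These parts are proved in Section \ref{sec:K}, and the third in Section \ref{sec:A}. Section \ref{sec:apps} contains applications and questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Throughout, $X$ is a metric space with \emph{bounded geometry}: the number $N_r=\sup_x\sharp B(x,r)$ is finite for all $r$. For $A\subseteq X$, we write $\chi_A$ for its characteristic function and $\N_r(A)$ for its closed $r$-neighbourhood. A map $\xi$ from $X$ to a normed space is \emph{$r$-slow} if $\|\xi(x)-\xi(y)\|\le 1/r$ whenever $d(x,y)\le r$.

A map $f$ from $X$ to a metric space is a \emph{coarse embedding} if there are non-decreasing functions $\rho_\pm$ tending to infinity such that
$$\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y))\qquad(x,y\in X).$$

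We fix a separable infinite-dimensional Hilbert space $H$. Operators on $\ell^2(X;H)$ are written as matrices $(T_{xy})$, and the diagonal ones are called \emph{multiplication operators}. We often write $T$ for $T\otimes1$.

\subsection{Roe algebras and quasi-local algebras}
An operator $T$ on $\ell^2(X;H)$ has \emph{propagation at most $s$} if $T_{xy}=0$ for $d(x,y)>s$. It is \emph{locally compact} if $\chi_FT$ and $T\chi_F$ are compact for all finite $F$. It is \emph{quasi-local} if for each $\varepsilon>0$ there is $\rho$ such that $\|\chi_AT\chi_B\|\le\varepsilon$ whenever $d(A,B)>\rho$. The algebras $C^*(X)$ and $C^*_q(X)$ are as in the introduction. The closure of the finite propagation operators on $\ell^2(X)$ is denoted $C^*_u(X)$.

We use Property A only through the next two theorems.

\begin{thm}[{\cite{ST}, \cite[Theorem 3.3]{SZ}}]\label{thm:SZ}
An operator $T$ is quasi-local if and only if for each $\varepsilon>0$ there is $L>0$ such that $\|[T,g]\|<\varepsilon$ for all $L$-Lipschitz functions $g$ with $|g|\le1$. If $X$ has Property A, then $C^*(X)=C^*_q(X)$.
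\end{thm}

An operator $G\in C^*_u(X)$ is a \emph{ghost} if $G_{xy}\to0$ as $x,y\to\infty$. The ghosts form an ideal in $C^*_u(X)$.

\begin{thm}[\cite{RW}]\label{thm:RW}
If $X$ does not have Property A, then $C^*_u(X)$ contains a non-compact ghost.
\end{thm}

\subsection{Spinor quasi-locality}
A \emph{Clifford module} over $\R^j$ is a finite-dimensional Hilbert space $S$ with a linear map $v\mapsto c(v)$ into the self-adjoint operators on $S$, such that $c(v)^2=|v|^2$. For $\xi$ from $X$ to the unit ball of $\R^j$, let $c_\xi$ be the multiplication operator on $\ell^2(X;H\otimes S)$ with entries $1\otimes c(\xi(x))$.

\begin{defn}
For $d\in\{1,2,\dots,\infty\}$ and $r>0$, set
$$\omega^d_T(r)=\sup\|[T\otimes1,c_\xi]\|,$$
where the supremum is over all finite $j\le d$, all Clifford modules over $\R^j$, and all $r$-slow maps $\xi$ from $X$ to the unit ball of $\R^j$. We say that $T$ is \emph{spinor quasi-local} if $\omega^\infty_T(r)\to0$ as $r\to\infty$. Let $C^*_d(X)$ be the set of locally compact $T$ with $\omega^d_T(r)\to0$, and put $\Csp(X)=C^*_\infty(X)$.
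\end{defn}

The same notation is used for any coefficient space in place of $H$. Note that $\omega^d_{T\otimes1}=\omega^d_{T^*}=\omega^d_T\le2\|T\|$, and that $\omega^d$ vanishes on multiplication operators. Moreover, $\omega^d$ is subadditive and
\begin{equation}\label{eq:leibniz}
\omega^d_{TT'}\le\|T\|\,\omega^d_{T'}+\|T'\|\,\omega^d_T .
\end{equation}
Hence $C^*_d(X)$ is a C*-algebra, stable under multiplication by multiplication operators.

\begin{lem}\label{lem:basic}
We have $C^*(X)\subseteq\Csp(X)$, and $C^*_d(X)=C^*_q(X)$ for every finite $d$.
\end{lem}

\begin{proof}
Let $T$ have propagation at most $s\le r$. The entries of $[T,c_\xi]$ are $T_{xy}\otimes c(\xi(y)-\xi(x))$, so the Schur test gives $\omega^\infty_T(r)\le N_s\|T\|/r$. This proves the inclusion.

Expanding $\xi$ in coordinates gives $\omega^1_T\le\omega^d_T\le d\,\omega^1_T$. Also $\omega^1_T(r)$ is the supremum of $\|[T,g]\|$ over $r$-slow $g:X\to[-1,1]$. Every $r^{-2}$-Lipschitz function is $r$-slow. Conversely, an $r$-slow $g$ is within $1/r$ of the $\frac2r$-Lipschitz function $x\mapsto\inf_y(g(y)+2d(x,y)/r)$, which takes values in $[-1,1]$. Now apply Theorem \ref{thm:SZ}.
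\end{proof}

\subsection{Property (H)}
Following \cite{KY}, a real Banach space $V$ has \emph{Property (H)} if there exist:
\begin{itemize}
\item finite-dimensional subspaces $V_1\subseteq V_2\subseteq\cdots$ of $V$ with dense union $V_\infty$;
\item finite-dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ of a real Hilbert space, with union $E_\infty$;
\item a uniformly continuous map $\psi$ from the unit sphere of $V_\infty$ to that of $E_\infty$, which restricts for each $m$ to a homeomorphism between the unit spheres of $V_m$ and $E_m$.
\end{itemize}
Separable Hilbert space has this property, and so does $\ell^p$ for $1\le p<\infty$, by means of the Mazur map.

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a metric space with bounded geometry.
\begin{enumerate}[(1)]
\item If $X$ coarsely embeds into a Hilbert space, or into a Banach space with Property (H), then the inclusion $C^*(X)\subseteq\Csp(X)$ induces an isomorphism on $K$-theory.
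\item If $X$ coarsely embeds into a finite-dimensional complete simply connected Riemannian manifold of non-positive sectional curvature, then the inclusion $C^*(X)\subseteq C^*_q(X)$ induces an isomorphism on $K$-theory.
\item $C^*(X)=\Csp(X)$ if and only if $X$ has Property A.
\end{enumerate}
\end{thm}

In parts (1) and (2), the embedding is used only to produce certain maps between spheres. Let $\Sp^k$ be the unit sphere of $\R^{k+1}$, with base point $*$.

\begin{defn}\label{def:bott}
Let $F\subseteq X$ be finite, let $r,s>0$, and let $k\ge2$ be even. An \emph{$(r,s)$-Bott family on $F$ of dimension $k$} is a continuous map $\zeta:F\times[0,1]\times\Sp^k\to\Sp^k$ with $\zeta(x,\theta,*)=*$ for all $x,\theta$, such that:
\begin{itemize}
\item[(B1)] for all $\theta$ and $z$, the map $x\mapsto\zeta(x,\theta,z)$ extends to an $r$-slow map from $X$ to the unit ball of $\R^{k+1}$;
\item[(B2)] for all $z$, the set $A_z=\{x\in F:\zeta(x,0,z)\ne*\}$ has diameter at most $s$;
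\item[(B3)] the map $z\mapsto\zeta(x,1,z)$ does not depend on $x$ and has degree $\pm1$.
\end{itemize}
For $d\le\infty$, we say that $X$ \emph{has Bott families below dimension $d$} if for every $r$ there is $s$ such that each finite $F\subseteq X$ carries an $(r,s)$-Bott family of some dimension $k<d$.
\end{defn}

\begin{prop}\label{prop:bott}
Under the hypothesis of Theorem \ref{thm:main}(1), $X$ has Bott families below dimension $\infty$. Under the hypothesis of Theorem \ref{thm:main}(2), it has Bott families below some finite dimension.
\end{prop}

\begin{proof}
For a real inner product space $E$, define $\kappa$ from $E$ to the unit sphere of $E\oplus\R$ by
$$\kappa(h)=\Big(\sin(\pi t)\frac{h}{|h|},\ \cos(\pi t)\Big),\qquad t=\min\{1,|h|\},$$
with $\kappa(0)=(0,1)$. This map is $\pi$-Lipschitz, and equals $*=(0,-1)$ when $|h|\ge1$. If $E$ is finite-dimensional, then $\kappa$ extends to a map of degree $\pm1$ on its one-point compactification.

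\emph{Case (1).} As $X$ is countable, the Hilbert space case is an instance of Property (H). After a bounded perturbation, the coarse embedding $f$ takes values in $V_\infty$. Put $\Phi(y)=\|y\|\psi(y/\|y\|)$ and $\Phi(0)=0$. Then $\Phi$ preserves norms and is uniformly continuous on bounded sets. Hence $\Psi(y,t)=\kappa(\Phi(y),t)$ is uniformly continuous on $V_\infty\oplus\R^2$. Given $r$, choose $\lambda>0$ such that $|\Psi(y,t)-\Psi(y',t)|\le1/r$ whenever $\|y-y'\|\le\lambda\rho_+(r)$.

Given $F$, choose $m$ with $f(F)\subseteq V_m$, and $j\in\{1,2\}$ such that $k=\dim V_m+j$ is even. We identify the domain sphere with the one-point compactification of $V_m\oplus\R^j$, and the target sphere with the unit sphere of $E_m\oplus\R^j\oplus\R$. Set
$$\zeta(x,\theta,(y,t))=\Psi\big(\lambda(y-(1-\theta)f(x)),\,t\big).$$
This formula makes sense for all $x\in X$ and is $r$-slow in $x$. Composing it with the orthogonal projection onto $E_m\oplus\R^j\oplus\R$ gives the extension in (B1). If $x,x'\in A_z$, then $\|f(x)-f(x')\|<2/\lambda$. So (B2) holds with $s$ depending only on $r$. Finally, (B3) holds because $\Phi$ restricts to a homeomorphism $V_m\to E_m$.

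\emph{Case (2).} Let $f:X\to M$ be the coarse embedding. Multiplying $M$ by $\R$ or $\R^2$, we may assume that $k=\dim M$ is even and positive. Fix a point $o\in M$ and a global orthonormal frame, which identifies each $T_zM$ with $\R^k$. By non-positive curvature, the maps $\log_z=\exp_z^{-1}:M\to\R^k$ are $1$-Lipschitz, and so are the contractions $\gamma_\theta(w)=\exp_o((1-\theta)\log_ow)$. Take $\lambda>0$ with $\pi\lambda\rho_+(r)\le1/r$. On the one-point compactification of $M$, set
$$\zeta(x,\theta,z)=\kappa\big(\lambda\log_z\gamma_\theta(f(x))\big).$$
Then (B1) is immediate, and (B2) follows from $|\log_zw|=d(z,w)$. For (B3), note that the vector field $z\mapsto\log_zo$ vanishes only at $o$, where its derivative is $-\id$.
\end{proof}

By Lemma \ref{lem:basic} and Proposition \ref{prop:bott}, the first two parts of Theorem \ref{thm:main} follow from the next statement.

\begin{thm}\label{thm:K}
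If $X$ has Bott families below dimension $d\le\infty$, then the inclusion $C^*(X)\subseteq C^*_d(X)$ induces an isomorphism on $K$-theory.
\end{thm}

\section{Proof of the $K$-theory isomorphism}\label{sec:K}

We first prove Theorem \ref{thm:K} for block diagonal operators, and then remove this restriction by a Mayer--Vietoris argument.

\subsection{Block diagonal algebras}
Fix pairwise disjoint finite subsets $X_1,X_2,\dots$ of $X$. Let $\mathbf K=(K_n)$ be a sequence of separable infinite-dimensional Hilbert spaces. We consider bounded sequences $(T_n)$ of compact operators on the spaces $\ell^2(X_n;K_n)$, each extended by zero to $\ell^2(X;K_n)$. Let $\cR(\mathbf K)$ be the closure of the sequences of uniformly bounded propagation. Let $\cQ_d(\mathbf K)$ consist of the sequences with $\sup_n\omega^d_{T_n}(r)\to0$. Thus $\cR(\mathbf K)\subseteq\cQ_d(\mathbf K)\subseteq\cQ_1(\mathbf K)$.

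Let $\cA$ stand for $\cR$ or $\cQ_d$. Any sequence of isometries $K_n\to K_n'$ induces a $*$-homomorphism $\cA(\mathbf K)\to\cA(\mathbf K')$. Two such homomorphisms are conjugate by a partial isometry in the multiplier algebra, and unitaries induce an isomorphism. So they all induce the same isomorphism on $K$-theory. We use it to identify these groups, and usually omit $\mathbf K$. Matrix algebras over $\cA$ are absorbed into $\mathbf K$.

There is a natural isomorphism $K_1(C(\T,\cA))\cong K_1(\cA)\oplus K_0(\cA)$, where $\T$ is the circle. We may therefore work with invertible loops only, and we suppress the variable in $\T$. Consider a bounded equicontinuous set of loops of compact operators, each living on one of the blocks $X_n$. We call it:
\begin{itemize}
\item \emph{$\cR$-controlled} if for each $\varepsilon>0$ there is $s$ such that every value of every loop is within $\varepsilon$ of a compact operator of propagation at most $s$;
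\item \emph{$\cQ_d$-controlled} if $\omega^d_T(r)\to0$ uniformly over all values $T$ of all the loops.
\end{itemize}
Then $C(\T,\cA)$ consists exactly of the $\cA$-controlled sequences of loops.

The next lemma lets us use homotopies which are continuous on each block but not equicontinuous in $n$.

\begin{lem}\label{lem:stack}
For each $n$, let $(w_n(t))_{t\in[0,2]}$ be a norm continuous path of invertible loops on the $n$-th block. Suppose that the set of all $w_n(t)-1$ is $\cA$-controlled and that $\sup_{n,t}\|w_n(t)^{-1}\|<\infty$. Then $w(0)=(w_n(0))$ and $w(2)=(w_n(2))$ have the same class in $K_1(C(\T,\cA))$.
\end{lem}

\begin{proof}
The inverse of $w(2)$ lies in $1+C(\T,\cA)$, since $C(\T,\cA)$ is a C*-algebra. Multiplying by it, we may assume that $w_n(2)=1$. Put $w_n(t)=1$ for $t>2$. Choose $\delta_n>0$ such that $\|w_n(t)-w_n(t')\|\le1/n$ whenever $|t-t'|\le\delta_n$. For $\sigma\in[0,1]$, define
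$$W_n(\sigma)=\bigoplus_{j\ge0}w_n\big((j+\sigma)\delta_n\big),$$
with coefficient space $K_n\otimes\ell^2(\mathbb N)$. For each $n$, only finitely many summands differ from $1$. Norms and the moduli $\omega^d$ of direct sums are suprema, and propagation bounds are inherited by direct sums. So $W(\sigma)$ is an invertible element of $1+C(\T,\cA)$. It is continuous in $\sigma$ by the choice of $\delta_n$, whence $[W(0)]=[W(1)]$. On the other hand, $W(0)=w(0)\oplus W(1)$ after shifting $j$. Therefore $[w(0)]=0$.
\end{proof}

\subsection{Quantised Bott projections}
Let $k\ge2$ be even and let $S$ be an irreducible Clifford module over $\R^{k+1}$. For $v\in\Sp^k$, put $\beta(v)=\frac12(1+c(v))$. Then $[\beta]-[\beta(*)]$ generates $K_0(C_0(\Sp^k\setminus\{*\}))\cong\mathbb Z$.

We use Bott periodicity in the following form. There are a separable infinite-dimensional Hilbert space $\mathcal H$ and completely positive contractions
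$$\varphi_\hbar:C_0(\Sp^k\setminus\{*\})\to\mathcal K(\mathcal H)\qquad(0<\hbar\le1)$$
which form an asymptotic morphism as $\hbar\to0$ and induce an isomorphism on $K_0$. Indeed, the usual quantisation of $\R^k$ is an asymptotic morphism inducing such an isomorphism \cite{ENN}. It is equivalent to a completely positive and contractive one by the Choi--Effros lifting theorem \cite{CE}.

\emph{For the rest of this section, we assume that $X$ has Bott families below dimension $d$.}

\begin{lem}\label{lem:proj}
Let $r>0$. For each $n$ there exist a separable Hilbert space $L_n$, orthogonal projections $e_n^\infty\perp p_n$ on $L_n$ with $p_n$ of rank one, and a norm continuous path $(e_n(t))_{t\in[0,2]}$ of projections which are multiplication operators on $\ell^2(X_n;L_n)$, with the following properties. Write $k_n(t)=e_n(t)-e_n^\infty$.
\begin{enumerate}[(a)]
\item Each $k_n(t)$ is compact, and $k_n(2)$ has the constant entry $p_n$.
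\item For each operator $T$ on $\ell^2(X_n;H)$ and each $t$, on $\ell^2(X_n;H\otimes L_n)$ we have
$$\|[T,e_n(t)]\|\le\tfrac12\omega^d_T(r)+\tfrac1{16}\|T\|.$$
\item If $(T_n)\in\cQ_1$ has coefficient space $H$, then the sequences $(T_nk_n(0))$ and $(T_nk_n(0)T_n^*)$ belong to $\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ correspond to $r$ as in Definition \ref{def:bott}. For each $n$, take an $(r,s)$-Bott family $\zeta$ on $X_n$ of dimension $k<d$. Precomposing with a reflection of $\Sp^k$ if necessary, we arrange that the pull-back of $[\beta]-[\beta(*)]$ by the map in (B3) is sent to $+1$ by $(\varphi_\hbar)$.

Put $L_n=S\otimes\mathcal H$ and $e_n^\infty=\beta(*)\otimes1$. Let $b_\theta(z)$ be the multiplication operator on $\ell^2(X_n;S)$ with entries $\beta(\zeta(x,\theta,z))-\beta(*)$. It has norm at most $1$ and vanishes at $z=*$. Define
$$\tilde e(\theta)=e_n^\infty+(\id\otimes\varphi_\hbar)(b_\theta)\qquad(\theta\in[0,1]).$$
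The functions $b_\theta$ form a compact set. So for small $\hbar$, depending on $n$, each self-adjoint operator $\tilde e(\theta)$ is within $1/(32n)$ of its spectral projection $e_n(\theta)$ for the interval $(\frac12,\infty)$. These projections are multiplication operators, depend continuously on $\theta$, and differ from $e_n^\infty$ by compact operators.

By (B3), $e_n(1)$ has the same entry at every $x$. For small $\hbar$, this entry has index $1$ relative to $e_n^\infty$. Since $e_n^\infty$ has infinite rank and corank, the entry is joined to $e_n^\infty+p_n$ by a path of projections in $e_n^\infty+\mathcal K(L_n)$, where $p_n\perp e_n^\infty$ has rank one. Using this path at every $x$ defines $e_n(t)$ for $t\in[1,2]$. This gives (a).

For $t\in[1,2]$ the commutator in (b) vanishes. For $\theta\in[0,1]$, we have $[T,\tilde e(\theta)]=(\id\otimes\varphi_\hbar)([T,b_\theta])$. By complete contractivity and (B1),
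$$\|[T,\tilde e(\theta)]\|\le\sup_z\|[T,b_\theta(z)]\|\le\tfrac12\omega^d_T(r).$$
Passing to $e_n(\theta)$ adds at most $2\|T\|/32$. This gives (b).

For (c), we may assume that $\|T_n\|\le1$. Fix $\varepsilon>0$. Choose $\rho$ such that $\|\chi_AT_n\chi_B\|\le\varepsilon$ for all $n$ whenever $d(A,B)>\rho$. Then
$$b_0(z)=\chi_{A_z}b_0(z)\chi_{A_z}\quad\text{and}\quad\|T_n\chi_{A_z}-\chi_{\N_\rho(A_z)}T_n\chi_{A_z}\|\le\varepsilon .$$
By (B2), both $T_nb_0(z)$ and $T_nb_0(z)T_n^*$ are therefore within $2\varepsilon$ of the linear space $\mathcal P$ of compact operators of propagation at most $s+2\rho$. A partition of unity on $\Sp^k$ shows that each of these two functions of $z$ is within $3\varepsilon$ of a continuous $\mathcal P$-valued function vanishing at $*$. The contraction $\id\otimes\varphi_\hbar$ acts entrywise, so it does not increase propagation. Hence $T_nk_n(0)$ and $T_nk_n(0)T_n^*$ are within $3\varepsilon+1/(32n)$ of compact operators of propagation at most $s+2\rho$. This bound on the propagation does not depend on $n$, and any finitely many blocks have bounded diameter. So (c) follows.
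\end{proof}

\subsection{The block diagonal case}
Fix $r$ and the projections of Lemma \ref{lem:proj}. Let $a=(a_n)\in C(\T,\cQ_1)$ have coefficient space $H$. Suppose that $1+a$ is unitary and that
\begin{equation}\label{eq:quarter}
\omega^d_{a_n}(r)\le\tfrac14\quad\text{for all $n$, at all points of $\T$.}
\end{equation}
The operator $1+a_ne_n^\infty$ is unitary, because $a_n$ commutes with $e_n^\infty$. Define
\begin{equation}\label{eq:w}
\begin{split}
w_n(t)&=(1+a_ne_n(t))(1+a_ne_n^\infty)^*\\
&=1+a_nk_n(t)+a_nk_n(t)a_n^*e_n^\infty ,
\end{split}
\end{equation}
and put $\mathrm{Ind}(a)=(w_n(0))$.

\begin{lem}\label{lem:ind}
The element $\mathrm{Ind}(a)$ is invertible, lies in $1+C(\T,\cR)$, and depends continuously on $a$. Let $\cA$ be $\cR$ or any of the algebras $\cQ_{d'}$. If $a\in C(\T,\cA)$, then $[\mathrm{Ind}(a)]=[1+a]$ in $K_1(C(\T,\cA))$.
\end{lem}

\begin{proof}
We drop $n$ and $t$ from the notation where possible. We have $\|a\|\le2$, so Lemma \ref{lem:proj}(b) and \eqref{eq:quarter} give $\|[a,e]\|\le\frac14$. Since $a+a^*+aa^*=0$ and $a+a^*+a^*a=0$,
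$$(1+ae)(1+a^*e)=1+a[e,a^*]e,\qquad(1+a^*e)(1+ae)=1+a^*[e,a]e .$$
Both error terms have norm at most $\frac12$. So $w_n(t)$ is invertible, with inverse of norm at most $6$.

The second line of \eqref{eq:w} shows that $w_n(t)-1$ is compact, and is a Lipschitz function of $a_n$ uniformly in $n$ and $t$. Together with Lemma \ref{lem:proj}(c), it also shows that $\mathrm{Ind}(a)\in1+C(\T,\cR)$.

The operators $k_n(t)$ and $e_n^\infty$ are multiplication operators of norm at most $1$. They do not increase propagation, and $\omega^{d'}$ vanishes on them. By \eqref{eq:leibniz} and \eqref{eq:w}, the set of all $w_n(t)-1$ is therefore $\cA$-controlled whenever $a\in C(\T,\cA)$. Since $p_ne_n^\infty=0$, we have $w_n(2)=1+a_n\otimes p_n$, and this sequence represents $[1+a]$. Now apply Lemma \ref{lem:stack}.
\end{proof}

\begin{prop}\label{prop:block}
The inclusion $\cR\subseteq\cQ_d$ induces an isomorphism on $K$-theory.
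\end{prop}

\begin{proof}
A class in $K_1(C(\T,\cQ_d))$ is represented by a unitary $1+a$ with $a\in C(\T,\cQ_d)$, and \eqref{eq:quarter} holds for large $r$. By Lemma \ref{lem:ind}, the class is also represented by $\mathrm{Ind}(a)\in1+C(\T,\cR)$. This proves surjectivity.

Now let $1+a_0\in1+C(\T,\cR)$ be a unitary whose class vanishes in $K_1(C(\T,\cQ_d))$. After stabilising, there is a path of unitaries $1+a_\sigma\in1+C(\T,\cQ_d)$, for $\sigma\in[0,1]$, with $a_1=0$. By compactness, one value of $r$ gives \eqref{eq:quarter} for all $\sigma$. Then $\sigma\mapsto\mathrm{Ind}(a_\sigma)$ is a path of invertibles in $1+C(\T,\cR)$ ending at $1$. By Lemma \ref{lem:ind} with $\cA=\cR$, we get $[1+a_0]=[\mathrm{Ind}(a_0)]=0$ in $K_1(C(\T,\cR))$.
\end{proof}

\subsection{The general case}
Let $A$ denote either $C^*(X)$ or $C^*_d(X)$, and put $A(W)=\chi_WA\chi_W$ for $W\subseteq X$. Call $W$ \emph{sparse} if it is a disjoint union of finite sets $X_n$, possibly empty, with $d(X_n,W\setminus X_n)\to\infty$. Subsets of sparse sets are sparse.

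\begin{lem}\label{lem:sparse}
If $W$ is sparse, then $\chi_WC^*(X)\chi_W\subseteq\chi_WC^*_d(X)\chi_W$ induces an isomorphism on $K$-theory.
\end{lem}

\begin{proof}
For $T\in A(W)$, let $E(T)=\sum_n\chi_{X_n}T\chi_{X_n}$. We claim that $T-E(T)$ is compact. Let $T^{(m)}$ be the compression of $T$ to $W_m=\bigcup_{n>m}X_n$. By local compactness, $T-T^{(m)}$ and $E(T)-E(T^{(m)})$ are compact. Let $Y$ be a random union of blocks of $W_m$, each included independently with probability $\frac12$. Then $T^{(m)}-E(T^{(m)})$ is four times the expectation of $\chi_YT\chi_{W_m\setminus Y}$. By quasi-locality, its norm tends to $0$ as $m\to\infty$. This proves the claim.

The block diagonal part $\cA$ of $A(W)$ is $\cR$ or $\cQ_d$, respectively. Let $\mathcal K$ be the compact operators on $\ell^2(W;H)$. By the claim, $A(W)/\mathcal K\cong\cA/(\cA\cap\mathcal K)$. The ideals $\mathcal K$ and $\cA\cap\mathcal K$ are the same for both choices of $A$. So the lemma follows from Proposition \ref{prop:block} by applying the five lemma twice.
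\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Fix $x_0\in X$. Let $Y$ be the union over even $j$ of the annuli $\{x:j^2\le d(x,x_0)<(j+1)^2\}$, and let $Z=X\setminus Y$. For every $\rho$, the sets $\N_\rho(Y)$ and $\N_\rho(Z)$ are sparse. Put
$$I_Y=\overline{\bigcup_\rho A(\N_\rho(Y))},\qquad I_Z=\overline{\bigcup_\rho A(\N_\rho(Z))}.$$
By quasi-locality, these are ideals in $A$, and $T\chi_Y\in I_Y$ and $T\chi_Z\in I_Z$ for all $T\in A$. So $A=I_Y+I_Z$. An element of $I_Y\cap I_Z$ is the limit of its compressions to $\N_\rho(Y)\cap\N_\rho(Z)$, whence
$$I_Y\cap I_Z=\overline{\bigcup_\rho A(\N_\rho(Y)\cap\N_\rho(Z))}.$$
By Lemma \ref{lem:sparse} and continuity of $K$-theory, the inclusion $C^*(X)\subseteq C^*_d(X)$ induces isomorphisms for $I_Y$, $I_Z$ and $I_Y\cap I_Z$. The Mayer--Vietoris sequence of a sum of two ideals and the five lemma complete the proof.
\end{proof}

\section{Proof of the characterisation of Property A}\label{sec:A}

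If $X$ has Property A, then $C^*(X)=\Csp(X)=C^*_q(X)$ by Theorem \ref{thm:SZ}. In this section we assume that $X$ does not have Property A, and construct $T\in\Csp(X)\setminus C^*(X)$. This proves Theorem \ref{thm:main}(3).

\begin{lem}\label{lem:ghost}
There are pairwise disjoint finite sets $X_n\subseteq X$ and positive operators $P_n$ of norm $1$ on $\ell^2(X_n)$, such that $P=\bigoplus_nP_n\in C^*_u(X)$ and $\eta_n:=\max_x\|P_n\delta_x\|\to0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:RW}, there is a positive ghost $G$ of essential norm $1$. Its compression to the complement of any finite set has norm at least $1$. So we can inductively choose disjoint finite sets $X_n$ such that $G_n=\chi_{X_n}G\chi_{X_n}$ has norm at least $\frac12$. Put $P_n=G_n/\|G_n\|$. Taking the block diagonal part is contractive and does not increase propagation, so $P\in C^*_u(X)$. Finally, $\|G\delta_x\|^2=(G^2)_{xx}\to0$ because $G^2$ is a ghost.
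\end{proof}

We need two facts about a finitely generated non-abelian free group $\mathbb F$ with regular representation $\lambda$. The first is the inequality of Haagerup and Pisier \cite{HP}: if the elements $h_i\in\mathbb F$ are free and the $A_i$ are matrices, then
\begin{equation}\label{eq:HP}
\Big\|\sum_iA_i\otimes\lambda(h_i)\Big\|\le2\max\Big\{\Big\|\sum_iA_i^*A_i\Big\|^{1/2},\ \Big\|\sum_iA_iA_i^*\Big\|^{1/2}\Big\}.
\end{equation}
The second is the theorem of Haagerup and Thorbj\o rnsen \cite{HT}: there are finite-dimensional unitary representations $\pi_j$ of $\mathbb F$ with $\|\pi_j(q)\|\to\|\lambda(q)\|$ for all $q\in\mathbb C[\mathbb F]$. These define a $*$-homomorphism from $C^*_r(\mathbb F)$ to a quotient $\prod_jM_{N_j}/\bigoplus_jM_{N_j}$. Hence $\limsup_j\|\pi_j(q)\|\le\|\lambda(q)\|$ also holds for $q$ with matrix coefficients.

Choose positive even integers $M_n\to\infty$ with $M_n\sqrt{\eta_n}\to0$. Let $\mathcal C_n$ consist of $P_n$ and all commutators $[P_n\otimes1,c_\xi]$, where $\xi$ maps $X_n$ to the unit ball of some $\R^j$ with $j\le\sharp X_n$ and the Clifford module is irreducible. We take one module from each isomorphism class, so $\mathcal C_n$ is a finite union of compact sets of matrices. Each $Q\in\mathcal C_n$ satisfies
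$$Q^*=\pm Q,\qquad\|Q\|\le2,\qquad\|\chi_{\{x\}}Q\|\le2\eta_n\quad(x\in X_n).$$

\begin{lem}\label{lem:free}
For each $n$ there exist $N$ and unitaries $U_{\alpha,x}\in M_N(\mathbb C)$, for $1\le\alpha\le M_n$ and $x\in X_n$, with the following properties. Let $u_\alpha$ be the multiplication operator on $\ell^2(X_n;\mathbb C^N)$ with entries $U_{\alpha,x}$. Then:
\begin{enumerate}[(a)]
\item $\|Q^*u_\alpha^*u_{\alpha'}Q\|\le9\eta_n$ for all $Q\in\mathcal C_n$ and $\alpha\ne\alpha'$;
\item the matrices $Z_{xy}=M_n^{-1}\sum_\alpha(-1)^\alpha U_{\alpha,y}U_{\alpha,x}^*$ satisfy $\|Z_{xy}\|\le3/\sqrt{M_n}$ for all $x,y\in X_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbb F$ be free on generators $g_{\alpha,x}$, and first take $U_{\alpha,x}=\lambda(g_{\alpha,x})$. Then
$$Q^*u_\alpha^*u_{\alpha'}Q=\sum_xA_x\otimes\lambda(g_{\alpha,x}^{-1}g_{\alpha',x}),\qquad A_x=Q^*\chi_{\{x\}}Q .$$
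The group elements in this sum are free. The $A_x$ are self-adjoint, and $\sum_xA_x^2\le(2\eta_n)^2Q^*Q\le16\eta_n^2$. So \eqref{eq:HP} bounds the norm in (a) by $8\eta_n$.

For $x\ne y$, the elements $g_{\alpha,y}g_{\alpha,x}^{-1}$ are free as $\alpha$ varies, so $\|Z_{xy}\|\le2/\sqrt{M_n}$ by \eqref{eq:HP}. Also $Z_{xx}=0$, since $M_n$ is even.

Now replace $\lambda$ by $\pi_j$ for large $j$. The norm in (a) is a Lipschitz function of $Q$, uniformly in $j$, and $\mathcal C_n$ is compact. So one $j$ works for all $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For each $n$, embed $\mathbb C^N$ into $H$ and put
$$T_n=\sum_{\alpha=1}^{M_n}(-1)^\alpha u_\alpha P_nu_\alpha^*,\qquad T=\bigoplus_nT_n .$$

\emph{Step I: $T\in\Csp(X)$.} Let $Q\in\mathcal C_n$ and $S_\alpha=(-1)^\alpha u_\alpha Qu_\alpha^*$. For $\alpha\ne\alpha'$, Lemma \ref{lem:free}(a) bounds both $\|S_\alpha^*S_{\alpha'}\|$ and $\|S_\alpha S_{\alpha'}^*\|$ by $9\eta_n$. The Cotlar--Stein lemma gives
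\begin{equation}\label{eq:cotlar}
\Big\|\sum_\alpha(-1)^\alpha u_\alpha Qu_\alpha^*\Big\|\le\|Q\|+3M_n\sqrt{\eta_n}.
\end{equation}
Taking $Q=P_n$ shows that $T$ is bounded. It is locally compact because each $T_n$ has finite rank.

Any $c_\xi$ commutes with the $u_\alpha$, so
$$[T_n,c_\xi]=\sum_\alpha(-1)^\alpha u_\alpha[P_n,c_\xi]u_\alpha^*.$$
Restrict the Clifford module to the span of $\xi(X_n)$, which has dimension at most $\sharp X_n$, and split it into irreducible modules. Applying \eqref{eq:cotlar} to each summand, we obtain
$$\omega^\infty_{T_n}(r)\le\omega^\infty_P(r)+3M_n\sqrt{\eta_n}.$$
By the proof of Lemma \ref{lem:basic}, $\omega^\infty_P(r)\to0$, and $\omega^\infty_{T_n}(r)\to0$ for each fixed $n$. Since $M_n\sqrt{\eta_n}\to0$, it follows that $\omega^\infty_T(r)=\sup_n\omega^\infty_{T_n}(r)\to0$.

\emph{Step II: $T\notin C^*(X)$.} Choose a unit vector $v\in\ell^2(X_n)$ with $P_nv=v$. Let $J:\mathbb C^N\to\ell^2(X_n;\mathbb C^N)$ be the isometry $h\mapsto v\otimes h$, and let $\tau$ be the normalised trace on $M_N(\mathbb C)$. For an operator $B$ on $\ell^2(X;H)$, compressed to $\ell^2(X_n;\mathbb C^N)$, set
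$$\Lambda_n(B)=\frac1{M_n}\sum_\alpha(-1)^\alpha\,\tau(J^*u_\alpha^*Bu_\alpha J).$$
This functional has norm at most $1$. Since $J=P_nJ$, Lemma \ref{lem:free}(a) with $Q=P_n$ gives
$$\|J^*u_\alpha^*T_nu_\alpha J-(-1)^\alpha\|\le9M_n\eta_n .$$
So $\Lambda_n(T)\to1$. If $B$ has propagation at most $s$, then the trace property and Lemma \ref{lem:free}(b) give
$$|\Lambda_n(B)|=\Big|\sum_{d(x,y)\le s}\overline{v(x)}\,v(y)\,\tau(B_{xy}Z_{xy})\Big|\le\frac{3N_s\|B\|}{\sqrt{M_n}}\longrightarrow0 .$$
Hence $\|T-B\|\ge1$ for every $B$ of finite propagation.
\end{proof}

\section{Applications and Questions}\label{sec:apps}

\subsection{Assembly maps}
Let $KX_*(X)$ be the coarse $K$-homology of $X$. The coarse assembly map $KX_*(X)\to K_*(C^*(X))$ is an isomorphism if $X$ coarsely embeds into Hilbert space \cite{Yu}. It is injective if $X$ coarsely embeds into a Banach space with Property (H) \cite{CWY}, or into a finite-dimensional Hadamard manifold \cite{SW}. Composing with Theorem \ref{thm:main}, we obtain the following.

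\begin{cor}
The assembly map $KX_*(X)\to K_*(\Csp(X))$ is an isomorphism if $X$ coarsely embeds into Hilbert space, and is injective if $X$ coarsely embeds into a Banach space with Property (H). If $X$ coarsely embeds into a finite-dimensional Hadamard manifold, then $KX_*(X)\to K_*(C^*_q(X))$ is injective.
\end{cor}

There are spaces with bounded geometry \cite{AGS}, and finitely generated groups \cite{Osajda}, which coarsely embed into Hilbert space but do not have Property A. Parts (1) and (3) of Theorem \ref{thm:main} both apply to them.

\begin{cor}
There is a finitely generated group $\Gamma$ for which the inclusion $C^*(\Gamma)\subseteq\Csp(\Gamma)$ is proper and induces an isomorphism on $K$-theory.
\end{cor}

\subsection{A test for quasi-local classes}
The proof of surjectivity needs the spinor estimate only at one scale and to a fixed accuracy. This gives a statement about the whole quasi-local algebra.

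\begin{prop}\label{prop:test}
Suppose that $X$ coarsely embeds into a Hilbert space, or into a Banach space with Property (H). Let $a\in C^*_q(X)$ be block diagonal with respect to a sequence of pairwise disjoint finite subsets of $X$, and suppose that $u=1+a$ is unitary. If $\omega^\infty_u(r)\le\frac14$ for some $r$, then $[u]$ lies in the image of $K_1(C^*(X))\to K_1(C^*_q(X))$.
\end{prop}

\begin{proof}
Regard $a$ as a constant loop in $\cQ_1$. It satisfies \eqref{eq:quarter} with $d=\infty$. By Proposition \ref{prop:bott} and Lemma \ref{lem:ind} with $\cA=\cQ_1$, the class $[u]\in K_1(\cQ_1)$ comes from $K_1(\cR)$. Now map $\cR$ into $C^*(X)$ and $\cQ_1$ into $C^*_q(X)$.
\end{proof}

\subsection{Questions}
We end with two questions that our methods leave open.

By Theorem \ref{thm:main}(1), for embeddable spaces the comparison problem for $C^*_q(X)$ is exactly the comparison problem for the second inclusion.

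\begin{question}
For which $X$ is $\Csp(X)=C^*_q(X)$? For which $X$ is this inclusion injective, or surjective, on $K$-theory?
\end{question}

Both of our proofs use coefficient spaces of unbounded dimension.

\begin{question}
Does Theorem \ref{thm:main} hold for the uniform Roe algebra and the spinor quasi-local operators on $\ell^2(X)$?
\end{question}

\end{document}
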